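\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\GCH}{{\rm GCH}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\down}{{\downarrow}}
\newcommand{\cat}{{}^\frown}
\newcommand{\bb}{\mathfrak{b}_\kappa}
\newcommand{\dd}{\mathfrak{d}_\kappa}
\newcommand{\rr}{\mathfrak{r}_\kappa}
\newcommand{\spl}{\mathfrak{s}_\kappa}
\newcommand{\uu}{\mathfrak{u}_\kappa}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\title{Reaping and ultrafilter numbers at a measurable cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

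\begin{document}

\begin{abstract}
Suppose $\kappa$ is measurable. The dominating, reaping and ultrafilter numbers at $\kappa$ satisfy $\dd\le\rr\le\uu\le2^\kappa$. We consider whether $\uu$ can differ from both of its neighbours in this chain.

We show that it can. Assume $\GCH$, let $\kappa$ be strong, and let $\kappa<\rho<\mu<\theta$ be cardinals such that $\rho$ is regular and $\cf(\mu),\cf(\theta)>\kappa$. Then in a cardinal-preserving extension $\kappa$ is measurable, $\dd=\rr=\rho$, $\uu=\mu$ and $2^\kappa=\theta$. This answers a question of Benhamou and Goldberg.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the following problem of Benhamou and Goldberg \cite{BG}.

\begin{question}\label{q:main}
Is it consistent that $\kappa$ is measurable and $\dd<\uu<2^\kappa$?
\end{question}

Let us recall the situation on $\omega$. Kunen obtained $\mathfrak u<2^\omega$ by iterating Mathias forcing so that a $\subseteq^*$-decreasing sequence generates an ultrafilter. Separating $\mathfrak u$ from the reaping number is more delicate, since one must rule out every small ultrafilter base while keeping a small unsplittable family. This was achieved by Goldstern and Shelah \cite{GoSh}.

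Kunen's construction was carried over to a supercompact $\kappa$ by Carlson (unpublished), by Garti and Shelah \cite{GaSh}, and by Brooke-Taylor, Fischer, Friedman and Montoya \cite{BFFM}. It cannot answer Question~\ref{q:main}: by \cite{BG}, if an ultrafilter on $\kappa$ is generated by a $\subseteq^*$-decreasing sequence, then
\[\spl=\bb=\dd=\rr=\uu.\]
Benhamou, Cummings, Goldberg, Hayut and Poveda \cite{BCGHP}, again from a supercompact cardinal, produced normal measures with a base isomorphic to a prescribed well-founded $\kappa^+$-directed order. This addresses the companion question of \cite{BG} about $\bb<\uu<2^\kappa$, but to our knowledge it does not separate $\dd$ from $\uu$.

A second line of work uses Merimovich's extender-based Magidor--Radin forcing \cite{Mer}. With it, Ben-Neria and Gitik \cite{BNGi} made $\spl$ large, and Ben-Neria and Garti \cite{BNGa} obtained $\rr<2^\kappa$ at a measurable cardinal from hypermeasurability. They left the corresponding problem for $\uu$ open. We know of no earlier model in which $\rr<\uu$ for an inaccessible $\kappa$.

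We answer Question~\ref{q:main} in the stronger form in which $\rr$ replaces $\dd$, and with prescribed values.

\begin{theorem}\label{thm:main}
Assume $\GCH$. Let $\kappa<\rho<\mu<\theta$ be cardinals such that $\rho$ is regular and $\cf(\mu),\cf(\theta)>\kappa$. Suppose $j:V\to M$ is elementary with critical point $\kappa$, that $M^\kappa\subseteq M$ and $H(\theta^+)\subseteq M$, and that $\mu=j(\bar\mu)(\kappa)$ and $\theta=j(\bar\theta)(\kappa)$ for some $\bar\mu,\bar\theta:\kappa\to\kappa$. Then there is a cardinal-preserving forcing extension in which $\kappa$ is measurable and
\[\spl=\bb=\dd=\rr=\rho,\qquad \uu=\mu,\qquad 2^\kappa=\theta.\]
Moreover, some normal measure on $\kappa$ has a base of size $\mu$.
\end{theorem}

One ingredient of our method resembles Woodin's surgery (see \cite{Cum}), as developed by Cody and Magidor \cite{CM} and by Cody, Friedman and Honzik \cite{CFH}. There a generic filter is overwritten with information that does not belong to the target model of an embedding. This is harmless because each small piece of the modification does belong to that model. We perform a similar operation on the Cohen parts of a version of Merimovich's forcing, overwriting them with a pattern of \emph{marks}. The whole pattern codes the extender of the embedding, but a condition sees only $\kappa$ of its entries.

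There are two kinds of marks. Those of the first kind certify an initial segment of the extender, and $\rho$ of them will give an unsplittable family. Those of the second kind, $\mu$ in number, can be changed at will. An ultrafilter extending the club filter has to decide each of them, while one stationary set can decide at most $\kappa$ of them. All other uniform ultrafilters are handled by Lemma~\ref{lem:club}.

The arguments of Section~\ref{sec:prikry} follow the pattern of \cite{Mer} and of Radin forcing \cite{Git}. We give them in full because the marks change the forcing. The use of isolated types of points in Lemma~\ref{lem:reap} follows \cite{BNGi,BNGa}. For a description of extender-based Prikry forcing in terms of modified Cohen generics, see \cite{Hay}.

The restrictions on the three cardinals cannot be relaxed. Indeed, $\bb$ is regular, $\cf(2^\kappa)>\kappa$, and the character of a normal measure has cofinality above $\kappa$ because the measure is $\kappa^+$-directed under $\supseteq^*$. A strong cardinal has an embedding as in Theorem~\ref{thm:main} for all $\mu$ and $\theta$, by the Laver functions of Gitik and Shelah \cite{GiSh}. For the first instance, $\rr=\kappa^+$, $\uu=\kappa^{++}$ and $2^\kappa=\kappa^{+3}$, it suffices that $H(\kappa^{+4})\subseteq M$.

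\section{Preliminaries}

We write $p\le q$ when $p$ is stronger than $q$. For $X,B\subseteq\kappa$, we write $X\subseteq^*B$ if $X\setminus B$ is bounded. We say $X$ \emph{splits} $B$ if $B\cap X$ and $B\setminus X$ are unbounded.

The number $\spl$ is the least size of a family of sets such that each unbounded set is split by one of them. The number $\rr$ is the least size of a family of unbounded sets that are not all split by a single set. The number $\uu$ is the least size of a base for a uniform ultrafilter on $\kappa$. Finally, $\bb$ and $\dd$ are the bounding and dominating numbers of $({}^\kappa\kappa,\le^*)$.

\begin{lemma}[Raghavan and Shelah \cite{RS1,RS2}]\label{lem:RS}
If $\kappa$ is inaccessible, then $\spl\le\bb\le\dd\le\rr$.
\end{lemma}

The dichotomy that opens the next proof belongs to the theory of irregular ultrafilters of Kanamori and Ketonen (see \cite{Kan}). The family of functions used in it is a standard independent family \cite{EK}; compare \cite{Hat}.

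\begin{lemma}\label{lem:club}
Let $\kappa$ be inaccessible, and suppose a uniform ultrafilter $U$ on $\kappa$ has a base of size at most $\chi$, where $\kappa\le\chi$ and $\chi^+<2^\kappa$. Then some ultrafilter extending the club filter has a base of size at most $\chi$.
\end{lemma}

\begin{proof}
We consider only clubs containing $0$. For such a club $C$, let $\pi_C(\beta)=\max(C\cap(\beta+1))$. Suppose there is a club $C$ such that $\pi_{C'}=\pi_C$ modulo $U$ for all clubs $C'\subseteq C$. Then the image of $U$ under $\pi_C$ contains every club, and the images of the members of a base form a base for it.

Suppose there is no such $C$. Then there is a decreasing sequence of clubs $\langle C_\iota:\iota<\kappa\rangle$ with $\pi_{C_{\iota+1}}<\pi_{C_\iota}$ modulo $U$. For $\beta<\kappa$ the set
\[a_\beta=\{\iota<\kappa:\pi_{C_{\iota+1}}(\beta)<\pi_{C_\iota}(\beta)\}\]
is finite, since the ordinals $\pi_{C_\iota}(\beta)$ are nonincreasing in $\iota$. Each $\iota$ belongs to $a_\beta$ for $U$-almost all $\beta$.

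There is a family $\mathcal H$ of $2^\kappa$ functions from $\kappa$ to $\omega$ such that every infinite subfamily is unbounded at some point. To see this, identify $\kappa$ with the set of pairs $(\delta,\langle u_n:n<\omega\rangle)$, where $\delta<\kappa$ and the $u_n$ are distinct subsets of $\delta$. For $X\subseteq\kappa$, let $h_X$ send this pair to $n$ if $X\cap\delta=u_n$, and to $0$ if there is no such $n$.

For $h\in\mathcal H$, put $\hat h(\beta)=\sup h[a_\beta]<\omega$. Comparing the functions $\hat h$ modulo $U$ gives a total preorder of $\mathcal H$. Fix $h'\in\mathcal H$ and a member $B$ of the base, and for each $\iota$ choose $\beta_\iota\in B$ with $\iota\in a_{\beta_\iota}$. If $\hat h\le\hat h'$ on $B$, then $h(\iota)\le\hat h'(\beta_\iota)$ for all $\iota$. Only finitely many $h\in\mathcal H$ satisfy this. Hence each $h'$ has at most $\chi$ predecessors. A total preorder with this property has size at most $\chi^+$, a contradiction.
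\end{proof}

\begin{remark}\label{rem:ext}
By an \emph{extender on $\alpha$} we mean an $(\alpha,\eta)$-extender $F$ whose ultrapower $j_F:V\to M_F$ satisfies $\alpha<\eta\le j_F(\alpha)$ and $M_F^\alpha\subseteq M_F$. We regard $F$ as the set of pairs $(a,A)$ with $a\in[\eta]^{<\omega}$, $A\subseteq[\alpha]^{|a|}$ and $a\in j_F(A)$.

Let $N$ be an inner model closed under $\alpha$-sequences, and let $F\in N$. Then $F$ is an extender on $\alpha$ in $N$ if and only if it is one in $V$, and in that case its ultrapower map in $N$ is $j_F\rest N$. This is because $N$ contains all functions from $[\alpha]^n$ to $N$, and closure of the ultrapower amounts to ${}^\alpha\eta\subseteq j_F(V_\alpha)$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

We first choose a coherent sequence of marked extenders (Sections~\ref{sec:marks} and~\ref{sec:choose}). We then define and analyze the associated forcing (Sections~\ref{sec:forcing} to~\ref{sec:generic}). The cardinal characteristics are computed in Sections~\ref{sec:upper} and~\ref{sec:lower}.

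\subsection{Attaching marks to extenders}\label{sec:marks}

\begin{definition}
A \emph{marked system} is a sequence $\Sys=\langle\Sys^\alpha:\alpha\in I\rangle$, where $I$ is a set of inaccessible cardinals and
\[\Sys^\alpha=\langle(F^\alpha_\xi,b^\alpha_\xi):\xi<o(\alpha)\rangle.\]
For $\alpha\in I$ we require $\Sys\rest\alpha\subseteq V_\alpha$. For $\xi<o(\alpha)$ we require that $F^\alpha_\xi$ is an extender on $\alpha$, that $b^\alpha_\xi\subseteq\xi$, and that the ultrapower map $j_\xi^\alpha$ of $F^\alpha_\xi$ satisfies
\[j^\alpha_\xi(\Sys\rest\alpha)^\alpha=\Sys^\alpha\rest\xi.\]
\end{definition}

Fix $\alpha\in I$; we omit it from the notation when it is clear. Let $d$ be a set of at most $\alpha$ ordinals. A \emph{$d$-object} is a triple $\nu=(\kappa_\nu,\pi_\nu,m_\nu)$ such that
\begin{itemize}
\item $\kappa_\nu\in I\cap\alpha$;
\item $\pi_\nu$ is an injection from a set $d_\nu\subseteq d$ of size at most $\kappa_\nu$ into $o(\kappa_\nu)$;
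\item $m_\nu\subseteq d_\nu$.
\end{itemize}
The members of $m_\nu$ are the \emph{marked} coordinates. Let $\Ob(d)$ be the set of $d$-objects. For $e\subseteq d$, put $\nu\rest e=(\kappa_\nu,\pi_\nu\rest e,m_\nu\cap e)$.

Write $\tau\prec\nu$ if $\kappa_\tau<\kappa_\nu$ and $d_\tau\subseteq d_\nu$. In that case
\[\tau/\nu=(\kappa_\tau,\ \pi_\tau\circ\pi_\nu^{-1},\ \pi_\nu[m_\tau])\]
is a $\ran(\pi_\nu)$-object at $\kappa_\nu$, and $\tau$ is determined by $\nu$ and $\tau/\nu$. For $A\subseteq\Ob(d)$, let
\[A\down\nu=\{\tau/\nu:\tau\in A,\ \tau\prec\nu\}.\]
We say $\nu$ \emph{covers} $A$ if $\tau\prec\nu$ for all $\tau\in A$ with $\kappa_\tau<\kappa_\nu$. We say $A$ is \emph{thin} if for each $\beta<\alpha$ fewer than $\alpha$ of its members have $\kappa_\tau\le\beta$.

Suppose $i$ is an embedding with critical point $\alpha$ into a model closed under $\alpha$-sequences, and $b$ is any set of ordinals. Then the target model contains
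\[\sigma(i,b,d)=(\alpha,\ (i\rest d)^{-1},\ i[b\cap d]),\]
whether or not it contains $b$. For $d\in[o(\alpha)]^{\le\alpha}$ and $\xi<o(\alpha)$, let $\sigma_\xi(d)=\sigma(j_\xi,b_\xi,d\cap\xi)$ and
\[U_\xi(d)=\{Y\subseteq\Ob(d):\sigma_\xi(d)\in j_\xi(Y)\}.\]
A subset of $\Ob(d)$ is \emph{large} if it lies in every $U_\xi(d)$, and \emph{positive} if it lies in some $U_\xi(d)$. When $o(\alpha)=0$, every subset is large. We will use the following facts.
\begin{itemize}
\item[(U1)] $U_\xi(d)$ is an $\alpha$-complete ultrafilter. It contains $\Ob(d\cap\xi)$ and each set $\{\nu:\kappa_\nu>\beta\}$ for $\beta<\alpha$. If $e\subseteq d$, restriction projects it to $U_\xi(e)$.
\item[(U2)] Suppose sets $Y_w\in U_\xi(d)$ are given, each index $w$ has a rank below $\alpha$, and fewer than $\alpha$ indices have any one rank. Then $U_\xi(d)$ contains the set of $\nu$ that lie in $Y_w$ for all $w$ of rank below $\kappa_\nu$.
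\item[(U3)] There is a thin large set. If $A$ is thin and $d\subseteq\xi$, then $U_\xi(d)$-almost every $\nu$ covers $A$.
\item[(U4)] If $A\subseteq\Ob(d)$, $f:d\to V_\alpha$ and $\sigma=\sigma_\xi(d)$, then
\[j_\xi(A)\down\sigma=A\cap\Ob(d\cap\xi),\qquad j_\xi(f)\circ\pi_\sigma^{-1}=f\rest\xi.\]
Moreover, $M_{F_\xi}$ computes $U_\zeta(e)$ correctly for $\zeta<\xi$ and $e\in[\xi]^{\le\alpha}$.
\end{itemize}
Facts (U1) and (U2) are immediate from the definition.

For (U3), enumerate $d$ as $\{x_\gamma:\gamma<\alpha\}$, allowing repetitions. The set of $\nu$ with $d_\nu\subseteq\{x_\gamma:\gamma<\kappa_\nu\}$ is thin and large. If $A$ is thin, the members of $j_\xi(A)$ with first entry below $\alpha$ are the $j_\xi(\tau)$ for $\tau\in A$. When $d\subseteq\xi$, all of these are $\prec\sigma_\xi(d)$.

For (U4), the objects $\prec\sigma$ are exactly the $j_\xi(\tau)$ for $\tau\in\Ob(d\cap\xi)$, and $j_\xi(\tau)/\sigma=\tau$. The last assertion follows from Remark~\ref{rem:ext}.

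\subsection{Choosing the marked system}\label{sec:choose}

\begin{lemma}\label{lem:system}
There are a marked system $\Sys$ with $\max I=\kappa$, an embedding $i:V\to N$ with critical point $\kappa$ and $N^\kappa\subseteq N$, and a set $b^*\subseteq[\mu,\lambda)$, where $\lambda=o(\kappa)$, with the following properties.

First, $i(\Sys\rest\kappa)^\kappa=\Sys^\kappa$, $\theta<\lambda<\theta^+$, $\cf(\lambda)=\rho$, and $\lambda$ is regular in $N$. Second, for $c\subseteq\mu$ and $d\in[\lambda]^{\le\kappa}$ put
\[W_c(d)=\{Y\subseteq\Ob(d):\sigma(i,c\cup b^*,d)\in i(Y)\}.\]
Then the following hold at $\kappa$.
\begin{itemize}
\item[(a)] Every member of $W_c(d)$ is positive.
\item[(b)] For each $\eta<\lambda$ there is $x_\eta\in b^*$ such that, whenever $x_\eta\in b_\xi$, we have $U_\xi(d)=W_{b_\xi\cap\mu}(d)$ for all $d\in[\eta]^{\le\kappa}$.
\item[(c)] Suppose $y\in d\cap\mu$, and $Y\subseteq\Ob(d)$ is invariant under changing whether $y$ is marked. If $Y\in U_\xi(d)$ for unboundedly many $\xi<\lambda$, then both $\{\nu\in Y:y\in m_\nu\}$ and $\{\nu\in Y:y\notin m_\nu\}$ are positive.
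\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\bar\theta(\alpha)$ is a cardinal above $\alpha^+$ for every inaccessible $\alpha<\kappa$. Let $I\cap\kappa$ consist of the inaccessibles closed under $\bar\theta$. For such $\alpha$, put $\Lambda_\alpha=\bar\theta(\alpha)^+$ and fix a bijective enumeration $\langle z^\alpha_x:x<\Lambda_\alpha\rangle$ of $H(\Lambda_\alpha)$.

We define $\Sys^\alpha$ by recursion on $\alpha$, one entry at a time. A \emph{candidate at stage $\xi$} is a pair $(F,b)\in H(\Lambda_\alpha)$ such that $F$ is an extender on $\alpha$, $j_F(\Sys\rest\alpha)^\alpha=\Sys^\alpha\rest\xi$, $b\subseteq\xi$, and
\[b\setminus\bar\mu(\alpha)=\{x:\bar\mu(\alpha)\le x<\xi\text{ and }z^\alpha_x\subseteq F\}.\]
Thus the marks below $\bar\mu(\alpha)$ are arbitrary, and the others are determined by $F$. A \emph{request} is a pair $(d,Y)$ with $d\in[\Lambda_\alpha]^{\le\alpha}$ and $Y\subseteq\Ob(d)$. A candidate $(F,b)$ at stage $\xi$ \emph{meets} this request if $d\subseteq\xi$ and $\sigma(j_F,b,d)\in j_F(Y)$. Requests and candidates are ordered by their indices in the enumeration.

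We stop at $\xi$ if $\xi=\Lambda_\alpha$ or there is no candidate. Otherwise, we look for the least request that is met by a candidate at stage $\xi$ but by no earlier entry. The $\xi$th entry is the least candidate meeting that request, or simply the least candidate if there is no such request.

Put $\Lambda=\theta^+$. Let $\langle(F_\xi,b_\xi)\rangle_\xi$ and $\langle z_x:x<\Lambda\rangle$ be the sequence and the enumeration that the $j$-image of this construction uses at $\kappa$. Since $H(\Lambda)\subseteq M$, Remark~\ref{rem:ext} shows that candidates and requests at $\kappa$ mean the same in $M$ and in $V$.

Let $E$ be the $(\kappa,\Lambda)$-extender derived from $j$. For $\eta<\Lambda$, let
\[X_\eta=\{j(g)(a):g\in V,\ a\in[\eta]^{<\omega}\}.\]
Call $\eta$ \emph{good} if $\eta>\theta$, $X_\eta\cap\Lambda=\eta$ and ${}^\kappa\eta\subseteq X_\eta$. As $\theta^\kappa=\theta$, there is a club in $\Lambda$ all of whose points of cofinality above $\kappa$ are good. Let $\eta$ be good. Then $E\rest\eta$ is an extender on $\kappa$, it belongs to $H(\Lambda)$, and its ultrapower is the transitive collapse of $X_\eta$. The set $X_\eta\cap H(\Lambda)=\{z_x:x<\eta\}$ is transitive, so the collapse fixes its members and sends $\Lambda$ to $\eta$.

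It follows that the sequence at $\kappa$ has length $\Lambda$. If it were shorter, the collapse would fix it, and $E\rest\eta$ would provide a candidate at the stage where the construction stopped. Consequently
\begin{equation}\label{eq:fit}
j_{E\rest\eta}(\Sys\rest\kappa)^\kappa=\langle(F_\xi,b_\xi):\xi<\eta\rangle\quad\text{for every good }\eta.
\end{equation}

We need two more observations.
\begin{itemize}
\item[$(\dagger)$] Suppose $\eta$ is good and $F\supseteq E\rest\eta$ is an extender on $\kappa$. For $d\in[\eta]^{\le\kappa}$ and any $b$, the seeds $\sigma(j_{E\rest\eta},b,d)$ and $\sigma(j_F,b,d)$ define the same ultrafilter on $\Ob(d)$. For $x<\eta$, we have $z_x\subseteq F$ if and only if $z_x\subseteq E$.
\end{itemize}
The first statement holds because the factor map is the identity on $\eta$, and so sends one seed to the other. The second holds because only ordinals below $\eta$ occur in $z_x$.
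\begin{itemize}
\item[$(\ddagger)$] For each $x<\Lambda$ there is $\delta(x)<\Lambda$ such that, if $z_x$ is a request met by a candidate at a stage $\xi\ge\delta(x)$, then it is met by an entry at some stage $\le\xi$.
\end{itemize}
For this, take $\delta(x)$ above all stages at which a request of index below $x$ is met by an entry for the first time.

Choose a good $\lambda$ of cofinality $\rho$ that is a limit of good ordinals, is closed under $\delta$, and is closed under the map sending $\eta$ to the index of $E\rest\eta$. Put
\[\Sys^\kappa=\langle(F_\xi,b_\xi):\xi<\lambda\rangle,\qquad b^*=\{x\in[\mu,\lambda):z_x\subseteq E\},\]
and let $i:V\to N$ be the ultrapower by $E\rest\lambda$. The first group of assertions follows from \eqref{eq:fit} and the fact that $\lambda$ is the collapse of $\Lambda$. Every request $(d,Y)$ with $d\subseteq\lambda$ lies in $X_\lambda$, so it has index below $\lambda$.

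For (a), let $Y\in W_c(d)$. By \eqref{eq:fit} and $(\dagger)$, for every sufficiently large good $\eta<\lambda$ the pair $(E\rest\eta,(c\cup b^*)\cap\eta)$ is a candidate at stage $\eta$ that meets $(d,Y)$. Now apply $(\ddagger)$.

For (b), take a good $\eta'$ with $\eta<\eta'<\lambda$, and let $x_\eta$ be the index of $E\rest\eta'$. Since $E\rest\eta'\notin X_{\eta'}$, we have $\eta'\le x_\eta<\lambda$, and so $x_\eta\in b^*$. If $x_\eta\in b_\xi$, then $\xi>\eta'$ and $F_\xi\supseteq E\rest\eta'$. By $(\dagger)$, the sets $b_\xi$ and $b^*$ agree on $[\mu,\eta')$, and the asserted ultrafilters are equal.

For (c), suppose $d\subseteq\xi$ and $Y\in U_\xi(d)$. Then $(F_\xi,b_\xi\cup\{y\})$ and $(F_\xi,b_\xi\setminus\{y\})$ are candidates at stage $\xi$. By invariance, they meet the requests given by the two parts of $Y$. Take $\xi$ large and apply $(\ddagger)$.
\end{proof}

Fix these objects from now on. Facts (U1)--(U4) hold for $W_c(d)$ as well, with $i$ and $\lambda$ in place of $j_\xi$ and $\xi$.

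\subsection{Building surgery into the forcing}\label{sec:forcing}

A \emph{block at $\alpha\in I$} is a triple $t=(\alpha,f,A)$, also written $(f,A)$, where $f:d\to V_\alpha$ for some $d\in[o(\alpha)]^{\le\alpha}$ and $A\subseteq\Ob(d)$ is large. We call $d$ the \emph{domain} of $t$ and $f$ its \emph{Cohen part}.

For $\nu\in\Ob(d)$, let $f\oplus\nu$ be obtained from $f$ by overwriting the value at each $x\in d_\nu$ with
\[(\kappa_\nu,\pi_\nu(x),\varepsilon),\qquad\text{where $\varepsilon=1$ if $x\in m_\nu$ and $\varepsilon=0$ otherwise.}\]
The old values are moved to a lower block. Precisely, define
\[t\down\nu=(\kappa_\nu,\ f\circ\pi_\nu^{-1},\ A\down\nu),\qquad t[\nu]=(\alpha,\ f\oplus\nu,\ \{\tau\in A:\kappa_\tau>\kappa_\nu\}).\]
Note that $t\down\nu$ does not depend on $m_\nu$. We say $\nu$ is \emph{addable} to $t$ if $\nu\in A$ and $t\down\nu$ is a block. By (U4), the addable objects form a large set.

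If $\nu$ is addable, put $t\cat\nu=\langle t\down\nu,t[\nu]\rangle$. If $\vec\nu=\langle\nu_1,\dots,\nu_n\rangle$ can be added successively to the top block, we call $\vec\nu$ addable. We then write $t\cat\vec\nu$ for the result, $t[\vec\nu]$ for its top block, and $\kappa(\vec\nu)$ for $\kappa_{\nu_n}$. By convention $\kappa(\emptyset)=\omega$ and $\PP_\omega=\{\emptyset\}$.

\begin{definition}
A condition in $\PP_\alpha$ is a finite sequence of blocks at increasing cardinals, the last of which is $\alpha$. Every object $\nu$ in the large set of a block must have $\kappa_\nu$ above the cardinal of the preceding block.

For blocks at the same cardinal, $(f',A')\le^*(f,A)$ if $f'\supseteq f$ and $\nu\rest\dom(f)\in A$ for all $\nu\in A'$. A \emph{direct extension} of a condition is obtained by applying $\le^*$ to each block. A \emph{one-step extension} replaces one block $t$ by $t\cat\nu$, where $\nu$ is addable to $t$. The order $\le$ is generated by these two operations.
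\end{definition}

The relation $\le^*$ on blocks at $\alpha$ is closed under decreasing sequences of length less than $\alpha$. Two conditions with the same cardinals and compatible Cohen parts have a common direct extension. If $s\in\PP_\beta$ and $s\cat t$ is a condition, then the order below $s\cat t$ is the product of the orders below $s$ and below $t$. Also, $\PP_\beta\in V_\alpha$ for $\beta\in I\cap\alpha$.

\begin{lemma}\label{lem:normal}
Let $t=(f,A)$ be a block with domain $d$.
\begin{enumerate}
\item Suppose $\nu$ is addable to $t$. The objects addable to $t\down\nu$ are the $\tau/\nu$ with $\tau\prec\nu$ addable to $t$. Adding $\tau/\nu$ to the lower block of $t\cat\nu$ yields $t\cat\langle\tau,\nu\rangle$.
\item If $t'\le^*t$ and $\nu$ is addable to $t'$, then $\nu\rest d$ is addable to $t$ and $t'\cat\nu\le^*t\cat(\nu\rest d)$.
\item Every $q\le t$ is a direct extension of $t\cat\vec\nu$ for a unique $\vec\nu$. Extending $q$ changes this sequence only by appending objects, or by inserting an object $\tau\prec\nu_k$ immediately before some $\nu_k$, finitely many times.
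\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau\prec\nu$, the definitions give
\[(t\down\nu)\down(\tau/\nu)=t\down\tau,\qquad(t\down\nu)[\tau/\nu]=t[\tau]\down\nu,\qquad t[\tau][\nu]=t[\nu].\]
This proves (1). For (2), note that $\tau\prec\nu$ implies $\tau\rest d\prec\nu\rest d$, and that $(\tau\rest d)/(\nu\rest d)$ is the restriction of $\tau/\nu$ to $\pi_\nu[d_\nu\cap d]$. Hence $A\down(\nu\rest d)$ is large by (U1), and the required inclusions hold. Everything in (3) except uniqueness follows by induction from (1) and (2).

For uniqueness, observe that $q$ determines the cardinals $\kappa_{\nu_k}$ and the function $g=f\oplus\nu_1\oplus\dots\oplus\nu_n$. Put $\beta=\kappa_{\nu_n}$. By addability,
\[d_{\nu_n}=\{x\in d:f(x)\in V_\beta\text{ and }g(x)\notin V_\beta\}.\]
So $\nu_n$ can be read from $g$. We then recover $f\oplus\nu_1\oplus\dots\oplus\nu_{n-1}$ from $g$ and the Cohen part of $q$ at $\beta$, and continue downwards.
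\end{proof}

\subsection{Proving the Prikry property and preserving cardinals}\label{sec:prikry}

In the first lemma we build a Cohen part all of whose small modifications are sufficiently generic.

\begin{lemma}\label{lem:reduce}
Let $t$ be a block at $\alpha$, and let $D_\gamma\subseteq\PP_\alpha$ be open for $\gamma<\alpha$. There is $t^*\le^*t$, with a thin large set, that has the following property. Suppose $\vec\nu$ is addable to $t^*$, $s\in\PP_{\kappa(\vec\nu)}$ and $\gamma\le\kappa(\vec\nu)$. If $s\cat t'\in D_\gamma$ for some $t'\le^*t^*[\vec\nu]$, then $s\cat t^*[\vec\nu]\in D_\gamma$.
\end{lemma}

\begin{proof}
We build a continuous increasing sequence $\langle f_\iota:\iota<\alpha\rangle$ of Cohen parts, beginning with that of $t$. A \emph{task} at stage $\iota$ is a triple $(w,s,\gamma)$, where $s\in V_\alpha$, $\gamma<\alpha$, and $w$ maps a subset of $\dom(f_\iota)$ of size less than $\alpha$ into $V_\alpha$. Write $f_\iota\oplus w$ for $f_\iota$ overwritten by $w$.

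To treat the task, ask whether there is a block $(g,B)$ with $g\supseteq f_\iota\oplus w$ and $s\cat(g,B)\in D_\gamma$. If so, record one such block, and let $f_{\iota+1}$ extend $f_\iota$ by the values of $g$ on the new coordinates. If not, let $f_{\iota+1}=f_\iota$. Since $\alpha^{<\alpha}=\alpha$, we can arrange to treat every task that ever appears. Put $f^*=\bigcup_\iota f_\iota$. A block $(g,B)$ recorded for $(w,s,\gamma)$ satisfies $g\subseteq f^*\oplus w$.

Choose a thin $A'$ with $(f^*,A')\le^*t$. Each increasing finite sequence $\vec\nu$ from $A'$ overwrites $f^*$ by some $w_{\vec\nu}$ of size less than $\alpha$. Let $A^*$ be the set of $\nu\in A'$ such that $\nu\rest\dom(g)\in B$ whenever $(g,B)$ was recorded for a task $(w_{\vec\nu},s,\gamma)$ with $\gamma\le\kappa(\vec\nu)<\kappa_\nu$ and $s\in\PP_{\kappa(\vec\nu)}$. By (U2), $A^*$ is large. Put $t^*=(f^*,A^*)$.

If $t'$ is as in the statement, it shows that a block $(g,B)$ was recorded for $(w_{\vec\nu},s,\gamma)$. We have $t^*[\vec\nu]\le^*(g,B)$, and $D_\gamma$ is open.
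\end{proof}

\begin{lemma}\label{lem:integrate}
Let $t=(f,A)$ be a block with domain $d$, and let $X\in U_\xi(d)$ consist of objects addable to $t$. Suppose $r_\nu\le^*t\down\nu$ is given for each $\nu\in X$. Then there is $t'\le^*t$ below which $\{r_\nu\cat t[\nu]:\nu\in X\}$ is predense.
\end{lemma}

\begin{proof}
Let $(g,B)$ be the value of $j_\xi(\nu\mapsto r_\nu)$ at $\sigma_\xi(d)$, and let $e=\dom(g)$. By (U4), we have $e\subseteq\xi$, $g\supseteq f\rest\xi$, and $B\in U_\zeta(e)$ for all $\zeta<\xi$. So $f'=f\cup g$ is a function, and its domain $d'$ satisfies $d'\cap\xi=e$. Define three subsets of $\Ob(d')$.
\begin{itemize}
\item $A_0$ consists of those $\nu\in B$ that lie in a fixed thin large subset of $\Ob(e)$ and for which $(g,B)\down\nu$ is a block.
\item $A_1$ consists of those $\nu\in\Ob(e)$ that cover $A_0$ and satisfy $\nu\rest d\in X$ and $(g,B)\down\nu=r_{\nu\rest d}$.
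\item $A_2$ consists of those $\nu\in\Ob(d')$ for which $A_1\down\nu$ is positive at $\kappa_\nu$.
\end{itemize}
By (U3) and (U4), $U_\zeta(d')$ contains $A_0$ if $\zeta<\xi$, contains $A_1$ if $\zeta=\xi$, and contains $A_2$ if $\zeta>\xi$. Put
\[t'=(f',\{\nu\in A_0\cup A_1\cup A_2:\nu\rest d\in A\}).\]

Let $q\le^*t'\cat\langle\nu_1,\dots,\nu_n\rangle$. After extending $q$, we may assume that some $\nu_k$ lies in $A_1\cup A_2$; take the least such $k$. If $\nu_k\notin A_1$, then $A_1\down\nu_k$ is positive. In that case we can add to the block of $q$ at $\kappa_{\nu_k}$ an object whose restriction to $\ran(\pi_{\nu_k})$ is $\tau/\nu_k$ for some $\tau\in A_1$. This inserts $\tau$ just before $\nu_k$. So we may assume that $\nu_k\in A_1$ and $\nu_1,\dots,\nu_{k-1}\in A_0$.

Put $\nu=\nu_k\rest d$. Since $\nu_k$ covers $A_0$, the objects $\nu_1/\nu_k,\dots,\nu_{k-1}/\nu_k$ are defined. By the definition of $A_0$ and the identities in the proof of Lemma~\ref{lem:normal}, they can be added successively to $r_\nu=(g,B)\down\nu_k$. The result has the same cardinals and Cohen parts as the first $k$ blocks of $t'\cat\langle\nu_1,\dots,\nu_k\rangle$. It is therefore compatible with the first $k$ blocks of $q$. The rest of $q$ extends
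\[t'[\langle\nu_1,\dots,\nu_k\rangle]=t'[\nu_k]\le^*t[\nu].\]
Hence $q$ is compatible with $r_\nu\cat t[\nu]$.
\end{proof}

\begin{lemma}\label{lem:prikry}
Let $t$ be a block at $\alpha$. Let $\beta\in(I\cap\alpha)\cup\{\omega\}$ lie below $\kappa_\nu$ for all objects $\nu$ of $t$, and let $\Phi$ be a set of fewer than $\alpha$ statements of the forcing language. There is $t'\le^*t$ such that, for all $s\in\PP_\beta$ and $\varphi\in\Phi$, if $s\cat q\Vdash\varphi$ for some $q\le t'$, then $s\cat t'\Vdash\varphi$.
\end{lemma}

\begin{proof}
We first show that any statement $\psi$ is decided by a direct extension of $t$. If $o(\alpha)=0$, shrink the large set to $\emptyset$. Otherwise, let $D_0$ and $D_1$ be the sets of conditions forcing $\psi$ and $\neg\psi$, and take $t^*=(f^*,A^*)$ from Lemma~\ref{lem:reduce}.

For $\vec\nu$ addable to $t^*$, $s\in\PP_{\kappa(\vec\nu)}$ and $l<2$, let $X(\vec\nu,s,l)$ be the set of $\nu$ addable to $t^*[\vec\nu]$ such that
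\[s\cat r\cat t^*[\vec\nu\cat\nu]\in D_l\quad\text{for some }r\le^*t^*[\vec\nu]\down\nu.\]
If this set is positive, then Lemma~\ref{lem:integrate} gives $t'\le^*t^*[\vec\nu]$ with $s\cat t'\in D_l$, and hence $s\cat t^*[\vec\nu]\in D_l$. Let $A^{**}$ be the set of $\nu\in A^*$ that avoid every nonpositive $X(\vec\nu,s,l)$ with $\kappa(\vec\nu)<\kappa_\nu$. By (U2), $t^{**}=(f^*,A^{**})$ is a block.

Choose $q\le t^{**}$ deciding $\psi$ with as few blocks as possible, say $q\in D_l$. Suppose $q$ has more than one block, and write
\[q=s\cat r\cat t'\le^*t^{**}\cat\vec\nu\cat\nu.\]
By the choice of $t^*$, we have $\nu\in X(\vec\nu,s,l)$. As $\nu\in A^{**}$, this set is positive. So $s\cat t^{**}[\vec\nu]$ is an extension of $t^{**}$ in $D_l$ with fewer blocks, a contradiction.

Now use the closure of $\le^*$ to find $t'\le^*t$ that decides, for all $s\in\PP_\beta$ and $\varphi\in\Phi$, the statement ``some $q\le t$ in the generic filter satisfies $s\cat q\Vdash\varphi$''. This $t'$ is as required.
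\end{proof}

\begin{lemma}\label{lem:cardinals}
Each $\PP_\alpha$ is $\alpha^{++}$-c.c.\ and preserves cardinals. Moreover, $\PP_\kappa$ forces $2^\kappa\le\theta$.
\end{lemma}

\begin{proof}
There are at most $\alpha$ possibilities for the blocks below the top one. So the chain condition follows from $\GCH$ and the $\Delta$-system lemma, applied to the top Cohen parts.

We prove preservation by induction on $\alpha$. By Lemma~\ref{lem:prikry}, every bounded subset of $\alpha$ in the extension lies in $V$ or in a $\PP_\beta$-extension for some $\beta<\alpha$. Hence cardinals up to $\alpha$ are preserved. If $o(\alpha)=0$, the forcing has size less than $\alpha$ below a dense set of conditions, and we are done.

Suppose $o(\alpha)>0$. Let $s_0\cat t$ be a condition with top block $t$, and let $\dot g$ name a function from $\alpha$ to the ordinals. Apply Lemma~\ref{lem:reduce}, with $D_\gamma$ the set of conditions deciding $\dot g(\gamma)$. Every extension of $s_0\cat t^*$ can be extended to some $s\cat t'\in D_\gamma$ with $t'\le^*t^*[\vec\nu]$ and $\kappa(\vec\nu)\ge\gamma$, and then $s\cat t^*[\vec\nu]\in D_\gamma$. There are only $\alpha$ conditions of the form $s\cat t^*[\vec\nu]$. So below $s_0\cat t^*$ each value of $\dot g$ is decided on a predense set of size at most $\alpha$.

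This shows that $\alpha^+$ is preserved. For $\alpha=\kappa$, it also bounds $2^\kappa$ in the extension by $|\PP_\kappa|^\kappa=\theta$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\dot h$ be a $\PP_\kappa$-name for a function on $\kappa$ with $\dot h(\beta)<\beta$ for infinite $\beta$. Every block at $\kappa$ has a direct extension $t^*$ such that, for each nonempty addable $\vec\nu$ and $\beta=\kappa(\vec\nu)$, the set
\[\{s\in\PP_\beta:s\cat t^*[\vec\nu]\text{ decides }\dot h(\beta)\}\]
is dense in $\PP_\beta$.
\end{lemma}

\begin{proof}
Take $t^*$ from Lemma~\ref{lem:reduce}, with $D_\beta$ the set of conditions deciding $\dot h(\beta)$. Given $\vec\nu$, apply Lemma~\ref{lem:prikry} to $t^*[\vec\nu]$ and the statements $\dot h(\beta)=\gamma$ for $\gamma<\beta$. This gives $t'\le^*t^*[\vec\nu]$ such that $s\cat t'\in D_\beta$ for densely many $s$. For these $s$ we have $s\cat t^*[\vec\nu]\in D_\beta$.
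\end{proof}

\subsection{Reading objects from the generic filter}\label{sec:generic}

Let $G\subseteq\PP_\kappa$ be generic, and let $C$ be the set of $\alpha<\kappa$ at which some member of $G$ has a block. All sets $d$, $Y$ and $c$ below belong to $V$.

Let $p\in G$ have top block $t$, and let $\alpha\in C$ lie above the other blocks of $p$. Take $q\le p$ in $G$ with a block at $\alpha$. The part of $q$ extending $t$ is a direct extension of a unique $t\cat\vec\nu$. Let $\nu^p_\alpha$ be the member of $\vec\nu$ with first entry $\alpha$. By Lemma~\ref{lem:normal}, it does not depend on $q$. By the same lemma, if $p'\le p$ is in $G$, then $\nu^{p'}_\alpha$ restricts to $\nu^p_\alpha$ whenever it is defined.

For $d\in[\lambda]^{\le\kappa}$ and $Y\subseteq\Ob(d)$, choose $p\in G$ whose top domain contains $d$, and put
\[S_Y=\{\alpha\in C:\nu^p_\alpha\text{ is defined and }\nu^p_\alpha\rest d\in Y\}.\]
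A different choice of $p$ changes $S_Y$ only by a bounded set. For $x<\lambda$, write $C_x$ for $S_Y$ with $Y=\{\nu\in\Ob(\{x\}):x\in d_\nu\}$.

\begin{lemma}\label{lem:generic}
The following hold in $V[G]$.
\begin{enumerate}
\item If $Y$ is positive, then $S_Y$ is unbounded.
\item If $Y\in U_\xi(d)$ implies $Y'\in U_\xi(d')$ for every $\xi<\lambda$, then $S_Y\subseteq^*S_{Y'}$.
\item If $\nu^p_\alpha$ covers the top large set of $p\in G$, then $p\cat\nu^p_\alpha\in G$.
\item Each $C_x$ is closed and unbounded, and $2^\kappa=\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause (1) is a density argument. For (2), the set of $\nu\in\Ob(d\cup d')$ such that $\nu\rest d\in Y$ implies $\nu\rest d'\in Y'$ is large, so densely many conditions impose it.

For (3), put $\nu=\nu_\alpha^p$. We have $p\cat\langle\nu_1,\dots,\nu_k,\nu\rangle\in G$ for some $\nu_1,\dots,\nu_k\prec\nu$. The object $\nu$ is addable to $p$ itself, because any value overwritten by some $\nu_l$ was already in $V_\alpha$. By Lemma~\ref{lem:normal}(1), the displayed condition extends $p\cat\nu$.

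For (4), fix $\alpha<\kappa$. Densely many conditions either have a block at $\alpha$, or have only objects with $\kappa_\nu>\alpha$ in their first block above $\alpha$. In the second case $\alpha$ is not a limit point of $C$. So $C$ is closed. Suppose $\alpha$ is a limit point of $C_x$, computed from $p$. By Lemma~\ref{lem:normal}(3), $\nu^p_\beta\prec\nu^p_\alpha$ for all sufficiently large $\beta\in C\cap\alpha$. Hence $\alpha\in C_x$, and $C_x$ is closed.

If $x<x'<\lambda$, then $U_{x'}(\{x,x'\})$ concentrates on objects with $d_\nu=\{x\}$. So $C_x\setminus C_{x'}$ is unbounded by (1). Thus the $C_x$ are unbounded and distinct, and Lemma~\ref{lem:cardinals} gives $2^\kappa=\theta$.
\end{proof}

\subsection{Obtaining a normal measure and an unsplittable family}\label{sec:upper}

We now operate on the image of a condition under $i$, using the marks $c\cup b^*$.

\begin{lemma}\label{lem:surgery}
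Let $h\in V[G]$ be a function on $\kappa$ with $h(\beta)<\beta$ for infinite $\beta$. There is $\eta<\lambda$ such that, for every $c\subseteq\mu$ in $V$, the function $h$ is constant on a final segment of $S_Y$ for some $d\in[\eta]^{\le\kappa}$ and $Y\in W_c(d)$.
\end{lemma}

\begin{proof}
Fix a name $\dot h$. By density, there is $p^*\in G$ whose top block $t^*=(f^*,A^*)$ is as in Lemma~\ref{lem:local}. Let $d^*=\dom(f^*)$, and abbreviate $\sigma(i,c\cup b^*,d)$ by $\sigma^c(d)$.

The forcing at $\kappa$ defined in $N$ from $i(\Sys)$ is exactly $\PP_\kappa$, since $N^\kappa\subseteq N$ and $i(\Sys\rest\kappa)^\kappa=\Sys^\kappa$. For any block $t$ at $\kappa$ with domain $d$, Lemma~\ref{lem:system}(a) shows that its large set belongs to $W_c(d)$. By (U4), $\sigma^c(d)$ is therefore addable to $i(t)$, and $i(t)\down\sigma^c(d)=t$.

By elementarity, densely many $q\in\PP_\kappa$ are such that
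\begin{equation}\label{eq:decide}
q\cat i(t^*)[\sigma^c(d^*)]\ \text{ decides }\ i(\dot h)(\kappa).
\end{equation}
The seed $\sigma^c(d^*)$ depends only on $c\cap d^*$, and this dependence is a function in $N$. Working in $N$, choose for each subset of $d^*\cap\mu$ a maximal antichain below $p^*$ of conditions that satisfy \eqref{eq:decide} and have thin top large sets. In $N$ there are at most $\kappa^+$ such subsets, $\PP_\kappa$ is $\kappa^{++}$-c.c., and $\lambda>\kappa^+$ is regular. So the top domains of all the chosen conditions are contained in some $\eta<\lambda$.

Fix $c$, and let $q\in G$ belong to the antichain for $c\cap d^*$. Let $\gamma<\kappa$ be the value decided in \eqref{eq:decide}. Let $t=(f,A)$ be the top block of $q$, with domain $d\subseteq\eta$. We have $t\le^*t^*[\vec\nu]$ for some $\vec\nu$.

The functions $i(f)$ and $i(f^*)$ can disagree only at coordinates overwritten by $i(\vec\nu)$. Each object in $\vec\nu$ involves fewer than $\kappa$ coordinates, so these all lie in $i[d^*]$. The surgery by $\sigma^c(d)$ overwrites $i[d^*]$ exactly as $\sigma^c(d^*)$ does, and changes no other coordinate of $i(d^*)$. Hence
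\[i(q)\cat\sigma^c(d)=q\cat i(t)[\sigma^c(d)]\le q\cat i(t^*)[\sigma^c(d^*)].\]
It follows that $W_c(d)$ contains the set $Y$ of addable $\nu$ that cover $A$ and satisfy $q\cat\nu\Vdash\dot h(\kappa_\nu)=\gamma$. By Lemma~\ref{lem:generic}(3), $h(\alpha)=\gamma$ whenever $\nu^q_\alpha\in Y$.
\end{proof}

Fix a cofinal set $K\subseteq\lambda$ of order type $\rho$. By Lemma~\ref{lem:cardinals}, $\rho$ remains regular in $V[G]$.

\begin{lemma}\label{lem:measure}
In $V[G]$ there is a normal measure on $\kappa$ with a base of size at most $\mu$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ consist of all $X\subseteq\kappa$ such that $S_Y\subseteq^*X$ for some $d$ and some $Y\in W_\emptyset(d)$. The ultrafilters $W_\emptyset(d)$ project to one another and consist of positive sets. So $\mathcal U$ is a proper filter containing all final segments of $\kappa$. By Lemma~\ref{lem:surgery}, every regressive function is constant on a member of $\mathcal U$. Applied to partitions into fewer than $\kappa$ pieces, this shows that $\mathcal U$ is a $\kappa$-complete ultrafilter. It is then normal.

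For $\eta\in K$ and $a\in([\mu]^{\le\kappa})^V$, let
\[Y_{\eta,a}=\{\nu\in\Ob(a\cup\{x_\eta\}):m_\nu=\{x_\eta\}\}.\]
This set belongs to $W_\emptyset(a\cup\{x_\eta\})$. Given $Y\in W_\emptyset(d)$, take $\eta\in K$ with $d\subseteq\eta$, and put $a=d\cap\mu$. If $Y_{\eta,a}\in U_\xi(a\cup\{x_\eta\})$, then $x_\eta\in b_\xi$ and $b_\xi\cap a=\emptyset$. By Lemma~\ref{lem:system}(b), this gives $U_\xi(d)=W_\emptyset(d)$. Hence $S_{Y_{\eta,a}}\subseteq^*S_Y$ by Lemma~\ref{lem:generic}(2).

So the final segments of the sets $S_{Y_{\eta,a}}$ form a base for $\mathcal U$. There are at most $\rho\cdot(\mu^\kappa)^V=\mu$ of them.
\end{proof}

\begin{lemma}\label{lem:reap}
In $V[G]$ we have $\spl=\bb=\dd=\rr=\rho$.
\end{lemma}

\begin{proof}
Let $\eta\in K$ and $x=x_\eta$. By Lemma~\ref{lem:system}(a), some $b_\zeta$ contains $x$; take the least such $\zeta$. Put
\[R_\eta=\{\nu\in\Ob(\{x\}):x\in m_\nu\text{ and }\pi_\nu(x)\notin b^{\kappa_\nu}_{\zeta'}\text{ for all }\zeta'<o(\kappa_\nu)\}.\]
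By coherence, $R_\eta\in U_\xi(\{x\})$ if and only if $\xi=\zeta$. So $S_{R_\eta}$ is unbounded, and $S_{R_\eta}\subseteq^*S_Y$ whenever $Y\in U_\zeta(d)$. For $d\subseteq\eta$ we have $U_\zeta(d)=W_c(d)$, where $c=b_\zeta\cap\mu$.

Now let $X\subseteq\kappa$, and apply Lemma~\ref{lem:surgery} to its characteristic function. We conclude that $X$ fails to split $S_{R_\eta}$ for all sufficiently large $\eta\in K$. Thus $\{S_{R_\eta}:\eta\in K\}$ witnesses $\rr\le\rho$. Moreover, for any family of fewer than $\rho$ sets, some $S_{R_\eta}$ is split by none of them, so $\spl\ge\rho$. Lemma~\ref{lem:RS} completes the proof.
\end{proof}

\subsection{Ruling out smaller bases}\label{sec:lower}

For $y<\mu$, let $Z_y$ be $S_Y$ with $Y=\{\nu\in\Ob(\{y\}):y\in m_\nu\}$.

\begin{lemma}\label{lem:split}
In $V[G]$, every stationary $B\subseteq\kappa$ is split by $Z_y$ for all but at most $\kappa$ many $y<\mu$.
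\end{lemma}

\begin{proof}
Let $p$ force that $\dot B$ is stationary. Choose $p^*\le p$ whose top block $t^*$ is as in Lemma~\ref{lem:local} for the characteristic function of $\dot B$. Let $d^*$ be the domain of $t^*$. We show that $p^*$ forces $Z_y$ to split $\dot B$ for every $y\in\mu\setminus d^*$.

Fix such a $y$. Let $r=s\cat t\le p^*$, where the top block $t$ has a thin large set $A$ and its domain $d$ contains $y$. Such conditions are dense below $p^*$. We have $t\le^*t^*[\vec\nu]$ for some $\vec\nu$. Let $Y$ be the set of $\nu\in\Ob(d)$ such that $s\cat(t\down\nu)$ is a condition in $\PP_{\kappa_\nu}$ and has an extension $s'$ with
\begin{equation}\label{eq:inB}
s'\cat t^*[\vec\nu][\nu\rest d^*]\Vdash\kappa_\nu\in\dot B.
\end{equation}
We do not require $\nu\in A$. The block $t\down\nu$ does not depend on $m_\nu$, and $y\notin d^*$. Therefore $Y$ is invariant under changing whether $y$ is marked.

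We claim that $Y\in U_\xi(d)$ for unboundedly many $\xi<\lambda$. If not, there is $x<\lambda$ with $d\subseteq x$ such that, for all $\xi>x$, $U_\xi(d)$-almost every $\nu$ covers $A$ and lies outside $Y$. Pass to a generic extension by a filter containing $r$. By Lemma~\ref{lem:generic}(2), for all sufficiently large $\alpha\in C_x$ the object $\nu^r_\alpha$ covers $A$ and lies outside $Y$. Since $C_x$ is club, we can pick such an $\alpha$ in $B$. Put $\nu=\nu^r_\alpha$.

By Lemma~\ref{lem:generic}(3), $r\cat\nu$ is in the generic filter. By the choice of $t^*$, the filter contains some $s'\cat t[\nu]$ such that $s'\le s\cat(t\down\nu)$ and $s'\cat t^*[\vec\nu][\nu\rest d^*]$ decides whether $\alpha\in\dot B$. As $t[\nu]\le^*t^*[\vec\nu][\nu\rest d^*]$ and $\alpha\in B$, the decision is positive. So $\nu\in Y$, and this contradiction proves the claim.

Lemma~\ref{lem:system}(c) now applies to $Y$. It gives objects $\nu\in Y$ addable to $t$, with $\kappa_\nu$ arbitrarily large, and with $y$ marked or unmarked as we please. For such a $\nu$, take $s'$ as in \eqref{eq:inB}. Then $s'\cat t[\nu]\le r$ forces both $\kappa_\nu\in\dot B$ and $\nu^r_{\kappa_\nu}=\nu$. By density, $\dot B\cap Z_y$ and $\dot B\setminus Z_y$ are forced to be unbounded.
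\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. By Lemmas~\ref{lem:cardinals}, \ref{lem:generic}, \ref{lem:measure} and~\ref{lem:reap}, it remains only to show that $\uu\ge\mu$ in $V[G]$.

Suppose a uniform ultrafilter has a base of size at most $\chi$, where $\kappa\le\chi<\mu$. Then $\chi^+\le\mu<2^\kappa$. By Lemma~\ref{lem:club}, some ultrafilter $U$ extending the club filter has a base of size at most $\chi$. All members of this base are stationary. Since $\chi\cdot\kappa<\mu$, Lemma~\ref{lem:split} gives $y<\mu$ such that $Z_y$ splits all of them. Then neither $Z_y$ nor its complement belongs to $U$, a contradiction. \qed

\section{Open Questions}

Our unsplittable family came from the least position on the extender sequence at which a given mark occurs. Such positions exist because the sequence is well-ordered, so a different forcing seems to be needed to make $\rr$ larger than $\dd$.

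\begin{question}
Is it consistent that $\kappa$ is measurable and $\dd<\rr<\uu<2^\kappa$?
\end{question}

In Theorem~\ref{thm:main} the value of $\uu$ is attained by a normal measure. Lemma~\ref{lem:club} shows that when $\uu^+<2^\kappa$ it is always attained by an ultrafilter extending the club filter, but the lemma says nothing about completeness.

\begin{question}
Can $\kappa$ be measurable while every nonprincipal $\kappa$-complete ultrafilter on $\kappa$ has character greater than $\uu$?
\end{question}

Finally, we have preserved only the measurability of $\kappa$.

\begin{question}
Is $\rr<\uu$ consistent with $\kappa$ supercompact?
\end{question}

\end{document}
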